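\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Generic triviality in the Disco family]{A short proof of generic triviality in the Disco family of affine interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boulanger, Fougeron and Ghazouani proved that almost every map in the family of affine interval exchange transformations attached to the \emph{Disco surface} is dynamically trivial. We give a short, self-contained proof which uses neither Fuchsian groups nor Rauzy--Veech induction. The doubling map settles one interval of parameters. The symmetries of the surface and the inequality $\frac49\sum k^{-2}<1$ settle all the others.
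\end{abstract}

\maketitle

\section{Introduction.}

An \emph{affine interval exchange transformation} (AIET) is a bijection of $[0,1)$ which is affine on each interval of a finite partition. Liousse \cite{Lio} showed, in the language of transversally affine foliations, that convergence to periodic orbits is topologically generic. This says nothing about measure: by Herman \cite{Her}, a smooth family of circle diffeomorphisms with varying rotation number is minimal for a set of parameters of positive measure. Boulanger, Fougeron and Ghazouani \cite{BFG} found a family of AIETs in which periodic behaviour does have full measure. The purpose of this note is to give a short proof of their theorem.

\medskip

The family is $F_t=F\circ r_t$ for $t\in\R/\Z$, where $r_t(x)=x+t \bmod 1$ and
\[
F(x)=\begin{cases}
2x+\frac16 & \text{on } [0,\frac16),\\[2pt]
\frac12(x-\frac16) & \text{on } [\frac16,\frac12),\\[2pt]
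\frac12(x-\frac12)+\frac56 & \text{on } [\frac12,\frac56),\\[2pt]
2(x-\frac56)+\frac12 & \text{on } [\frac56,1).
\end{cases}
\]

\begin{definition}
The map $F_t$ is \emph{dynamically trivial} if it has periodic points $x^+$ and $x^-$, of periods $p$ and $q$, such that $(F_t^p)'(x^+)<1<(F_t^q)'(x^-)$ and every point outside the orbit of $x^-$ has the orbit of $x^+$ as its $\omega$-limit set.
\end{definition}

The main theorem of \cite{BFG} is the following.

\begin{theorem}\label{main}
The map $F_t$ is dynamically trivial for all $t$ in an open subset of $\R/\Z$ of full Lebesgue measure.
\end{theorem}

The original proof realises $F_t$ as a return map on the Disco surface of \cite{DFG}. Two affine twists of this surface generate a Fuchsian group. Its limit set is null by a theorem of Ahlfors, and its convex core provides a fundamental interval for the other directions. On that interval the authors construct a Rauzy--Veech induction, and a distortion estimate shows that it almost surely stops. The maps met in this last step are contracted rotations, which can also be treated by computing all their intervals of periodicity, see \cite{BC,LN,BoS}. We know of no other proof of Theorem~\ref{main} itself.

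We take from \cite{BFG} the surface, its twists, the trapping interval and the use of a time-reversing symmetry, and we prove what we need about them. Both measure estimates are replaced by arguments of a few lines. The only result we quote is Borel's theorem \cite{Bor}: the binary expansion of almost every real number contains every finite word. The other results of \cite{BFG}, on the exceptional parameters and the Veech group, are neither used nor reproved.

\subsection*{Outline of the paper.} Put $u=3t$. The proof has three steps.

\subsubsection*{The symmetries} Section~\ref{sym} shows that the set of bad values of $u$ is even and $3$-periodic, and that its image under $u\mapsto1/u$ is so too.

\subsubsection*{The doubling map} Section~\ref{gen} shows that almost no $u\in[\frac23,\frac32]$ is bad. For $u<1$ this is a direct computation. For $u>1$ the trapped dynamics is an inverse branch of the doubling map, and it suffices that one orbit of the doubling map leave a half circle. The link between contracted rotations and orbits confined to a half circle is classical, see Veerman \cite{Vee} and Bullett--Sentenac \cite{BuS}.

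\subsubsection*{One inequality} The interval $[\frac23,\frac32]$ is invariant under $u\mapsto 1/u$. In Section~\ref{glob} this bounds the measure of the bad set by a fraction of itself. Length estimates of this kind are familiar for continued fractions with restricted digits and for Hecke groups, see Beardon \cite{Bea}.

\section{The Disco surface and its symmetries.}\label{sym}

\subsection{Orbits.} Multiply all lengths by $6$. Then $F$ becomes the map $G$ of $\R/6\Z$ given by
\[
G(x)=2x+1 \ \text{ on } [0,1],\qquad G(x)=\tfrac12(x-1)\ \text{ on } [1,3],\qquad G(-x)=-G(x).
\]
On $\Delta=\{0,\pm1,3\}$ we keep both one-sided values, so that $G(0)=G(3)=\{1,-1\}$ and $G(\pm1)=\{0,3\}$. With this convention
\begin{equation}\label{inv}
y\in G(x)\iff x\in G(y)\iff -y\in G(-x).
\end{equation}

Put $s=6t$ and write $x\to y$ if $y\in G(x+s)$. An \emph{orbit} is a sequence $x_0\to x_1\to\cdots$, and a \emph{backward orbit} is a sequence $x_0\leftarrow x_1\leftarrow\cdots$. Every rescaled orbit of $F_t$ is an orbit in this sense. A periodic orbit is \emph{regular} if it avoids $\Delta-s$, or equivalently $\Delta$.

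\begin{definition}
The parameter $s$ is \emph{good} if there are two distinct regular periodic orbits $O^+$ and $O^-$ such that every orbit not starting in $O^-$ has $\omega$-limit set $O^+$.
\end{definition}

\begin{lemma}\label{triv}
If $s=6t$ is good, then $F_t$ is dynamically trivial.
\end{lemma}

\begin{proof}
Only the derivatives need checking. Near a regular periodic point the return map is affine with positive slope. If this slope were at most $1$ along $O^-$, nearby points would stay near $O^-$ instead of tending to $O^+$. If it were at least $1$ along $O^+$, a point outside $O^+$ could tend to $O^+$ only by landing on it, which is impossible since $F_t$ is a bijection.
\end{proof}

\subsection{The surface.} Let $\Sigma$ be the cylinder $\R/6\Z\times[0,2]$ with $(x,2)$ glued to $(y,0)$ whenever $y\in G(x)$, see Figure~\ref{fig}. This is the Disco surface, stretched vertically by a factor $2$. The boundary points over $\Delta$ form two \emph{vertices}.

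\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!10] (0,0) rectangle (3,2);
\draw (-3,0) rectangle (3,2);
\foreach \x in {-1,0,1} \draw[dashed] (\x,0)--(\x,2);
\node[above] at (-2,2) {$\beta'$};   \node[below] at (-2,0) {$\alpha'$};
\node[above] at (-0.5,2) {$\alpha'$}; \node[below] at (-0.5,0) {$\beta'$};
\node[above] at (0.5,2) {$\alpha$};  \node[below] at (0.5,0) {$\beta$};
\node[above] at (2,2) {$\beta$};     \node[below] at (2,0) {$\alpha$};
\fill[black!10] (5,0) rectangle (6,3);
\draw (5,0) rectangle (6,3);
\draw (5,2)--(6,2);
\node[below] at (5.5,0) {$\beta$};
\node[below] at (5.5,2) {$\alpha$};
\node[above] at (5.5,3) {$\beta$};
\end{tikzpicture}
\caption{The surface $\Sigma$, drawn over $[-3,3]$, and its shaded half reassembled as the cylinder $Z$.}
\label{fig}
\end{figure}

A \emph{trajectory} in the direction $(a,b)\neq(0,0)$ is a path which follows straight lines of this oriented direction forever. At a vertex it may continue along any outgoing ray of this direction. We call the direction \emph{good} if it has two distinct closed trajectories $\gamma^\pm$ avoiding the vertices, such that every trajectory not starting on $\gamma^-$ accumulates exactly on $\gamma^+$.

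Let $b>0$ and $s=2a/b$. The trajectories starting on the bottom circle are exactly the concatenations of segments from $(x_n,0)$ to $(x_n+s,2)$, where $(x_n)$ is an orbit. Every other trajectory is a tail of one of these. Hence
\begin{equation}\label{dict}
\text{the direction } (u,1) \text{ is good}\iff\text{the parameter } s=2u \text{ is good}.
\end{equation}

\subsection{Two reflections and two twists.}

\begin{proposition}\label{four}
The set of good directions is invariant under the four maps sending $(a,b)$ to
\[
(-a,b),\qquad (a,-b),\qquad (a+3b,b),\qquad (a,b+3a).
\]
\end{proposition}

\begin{proof}
It suffices to find, in each case, a homeomorphism of $\Sigma$ which preserves the set of vertices and takes the trajectories in the direction $(a,b)$ onto those in the new direction.

The reflections $\sigma(x,y)=(-x,y)$ and $(x,y)\mapsto(x,2-y)$ respect the gluing by \eqref{inv}. The shear $(x,y)\mapsto(x+3y,y)$ respects it because it is the identity on both boundary circles. This gives the first three maps.

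For the fourth, let $Z=[0,1]\times\R/3\Z$ and define $\phi:Z\to\Sigma$ by
\[
\phi(x,y)=\begin{cases}(x,y)&\text{if } 0\le y\le2,\\ (2x+1,\,2y-4)&\text{if } 2\le y\le 3.\end{cases}
\]
The gluing makes $\phi$ continuous, and $\phi$ preserves directions. The maps $\phi$ and $\sigma\circ\phi$ present $\Sigma$ as two copies of $Z$, with identifications only between boundary points. Apply $(x,y)\mapsto(x,y+3x)$ to the first copy and $(x,y)\mapsto(x,y-3x)$ to the second. Both shears are the identity on $\partial Z$, so together they define a homeomorphism of $\Sigma$ fixing the vertices. In both copies it takes segments whose direction in $\Sigma$ is $(a,b)$ to segments of direction $(a,b+3a)$.
\end{proof}

\section{Generic directions and the doubling map.}\label{gen}

In this section we prove the following.

\begin{proposition}\label{window}
The parameter $s$ is good if $\frac43<s<2$. It is also good if $2<s<4$ and
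\begin{equation}\label{cond}
\bigl(2^n-\tfrac12\bigr)s\in(0,1)+2\Z\qquad\text{for some } n\ge0.
\end{equation}
These parameters form an open subset of $(\frac43,4)$ of full measure.
\end{proposition}

The last sentence is immediate. Condition \eqref{cond} is open, and it holds as soon as $(2^ns)_{n\geq 0}$ is dense modulo $2$, which is true for almost every $s$ by Borel's theorem.

\subsection{Reduction to an interval.} Let $E=[-1,1]\subset\R/6\Z$.

\begin{lemma}\label{red}
Suppose that there is a periodic orbit $P\subset E$, with $P+s\subset(1,3)\cup(3,5)$, such that
\begin{enumerate}
\item[(i)] every orbit starting in $E$ has $\omega$-limit set $P$;
\item[(ii)] every backward orbit contained in $E$ starts in $P$.
\end{enumerate}
Then $s$ is good.
\end{lemma}

\begin{proof}
Let $R(x)=-x-s$. By \eqref{inv}, $x\to y$ if and only if $R(y)\to R(x)$. So $R(P)$ is a periodic orbit. It is regular and distinct from $P$, because $R(P)+s=-P$ lies in $(-1,0)\cup(0,1)$.

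An orbit $(x_n)$ which meets $E$ has $\omega$-limit set $P$ by (i). Suppose that it never meets $E$. Since $G$ maps the complement of $E$ into $E$, we have $x_n+s\in E$ for all $n$. Thus $(R(x_n))$ is a backward orbit in $E$, and $x_0\in R(P)$ by (ii). We can therefore take $O^+=P$ and $O^-=R(P)$.
\end{proof}

\subsection{The case $\frac43<s<2$.}\label{fixed} We check (i) and (ii) for $P=\{s-1\}$. For $x\in E$ we have $x+s\in(\frac13,3)$, so a step from $x$ is of one of two kinds.

\begin{itemize}
\item $x+s\ge1$ and $x\to\frac12(x+s-1)\in[0,1]$. This halves the distance to $s-1$. Since $[0,1]+s\subset(1,3)$, all later steps are of the same kind.
\item $x+s\le1$ and $x\to y=2(x+s)+1\notin E$. Then $y+s\in[3s-1,s+3]\subset(3,5)$, so the next point is $\frac12(y+s-5)=x+\frac32s-2\in E$.
\end{itemize}

As $\frac32s-2>0$, the second case cannot repeat forever, which gives (i). A backward orbit in $E$ uses only steps of the first kind. It therefore starts within $2^{1-n}$ of $s-1$ for every $n$, which gives (ii).

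\subsection{The case $2<s<4$.} Now $E+s\subset(1,5)$, so orbits starting in $E$ stay in $E$. Glue the ends of $E$ to a single point $e$, obtaining the circle $C=\R/2\Z$. Orbits in $E$ project to orbits of
\[
f(x)=\tfrac12(x+s-1)\bmod 2,\qquad x\in[-1,1],
\]
which has two values at $e$ and is continuous elsewhere. The sets $K_n=f^n(C)$ are decreasing finite unions of closed arcs, and $K_1$ is the half circle $[\frac s2-1,\frac s2]$.

The doubling map $D(x)=2x+1-s$ of $C$ satisfies $D\circ f=\mathrm{id}$. So if $e\in K_{n+1}$, then $D^n(e)\in K_1$. But
\[
D^n(e)=s-1-2^ns \bmod 2,
\]
and \eqref{cond} says exactly that this point is not in $K_1$. Hence $e\notin K_{n+1}$ for some $n$.

From then on, $f$ maps each arc of $K_m$ onto an arc of half its length. The number of arcs stays bounded and their lengths tend to $0$. So $P=\bigcap_m K_m$ is a non-empty finite subset of $(-1,1)$. Since $f(P)\subset P$ and $f$ is injective there, $f$ permutes $P$.

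We claim that $P$ is a single cycle. For $x\in P$, let $\ell(x)>0$ be the length of the positively oriented arc of $C$ from $x$ to the next point of $P$. Unless $x=\max P$, this arc avoids $e$. Its image is then the corresponding arc at $f(x)$, so $\ell(f(x))=\ell(x)/2$. This cannot hold all along a cycle, so every cycle contains $\max P$, and the claim follows.

No $x\in P$ has $x+s=3$, since that would give $f(x)=e$. Thus $P$ is a periodic orbit in $E$ with $P+s\subset(1,3)\cup(3,5)$. The $m$-th point of an orbit in $E$ lies in $K_m$, so its $\omega$-limit set is a non-empty invariant subset of $P$. This gives (i). A backward orbit in $E$ starts in every $K_m$, which gives (ii). By Lemma~\ref{red}, Proposition~\ref{window} is proved. \qed

\begin{remark}
The drift in Section~\ref{fixed} matters. At $s=\frac43$ the attracting fixed point is still present, but every point of $(-1,-\frac13)$ has period two. So an attracting closed leaf does not by itself imply triviality, as the first proposition of \cite[Section~6]{BFG} asserts in the arXiv version. This single parameter does not affect Theorem~\ref{main}.
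\end{remark}

\section{The global picture.}\label{glob}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal B$ be the complement in $\R^2\setminus\{0\}$ of the interior of the set of good directions, and put
\[
N=\{u\in\R:(u,1)\in\mathcal B\},\qquad N'=\{u\in\R:(1,u)\in\mathcal B\}.
\]
These sets are closed, and $u\mapsto1/u$ exchanges their positive parts. By Proposition~\ref{four} both are even and $3$-periodic. So $N$ has the same measure $m$ in every interval $[\frac32k,\frac32(k+1)]$, $k\in\Z$, and likewise $N'$ has the same measure $m'$ in each of them.

By \eqref{dict} and Proposition~\ref{window}, $N\cap[\frac23,\frac32]$ is null. Inversion preserves this interval, so $N'\cap[\frac23,\frac32]$ is null as well. Therefore
\[
m=\bigl|N\cap(0,\tfrac23)\bigr|=\int_{N'\cap(\frac32,\infty)}\frac{dv}{v^2}\le\sum_{k\ge1}\frac{m'}{(\frac32k)^2}\le\frac89\,m',
\]
because $\sum_{k\geq1} k^{-2}\le2$. In the same way $m'\le\frac89m$. Hence $m=0$, and $N$ is a closed null set. If $3t\notin N$, then $s=6t$ is good by \eqref{dict}, and $F_t$ is dynamically trivial by Lemma~\ref{triv}.
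\end{proof}

\begin{remark}
The whole set of good parameters is open, in agreement with \cite[Section~6]{BFG}. Let $s$ be good and let $U^\pm$ be small open neighbourhoods of $O^\pm$. For $s'$ near $s$ both periodic orbits persist. The first attracts $U^+$, and the second is the only orbit that stays in $U^-$. So it suffices that every orbit starting outside $U^-$ enter $U^+$. If this failed for a sequence $s'\to s$, then, the graph of $G$ being closed, a limit of such orbits would contradict the goodness of $s$.
\end{remark}

\end{document}
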